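\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Alt}{\mathfrak A}

\begin{document}

\title[Multiplicative structures as relative cohomology]{Multiplicative Structures on Twisted Equivariant K-theory as Relative Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a group $G$ acts by automorphisms on a monoid $K$. Galindo, Guti\'errez and Uribe determined the kernel and the cokernel of the map which sends a monoidal structure on twisted $G$-equivariant bundles over $K$ to the multiplicative structure it induces on K-theory. We observe that the group of multiplicative structures is a relative cohomology group, so that their theorem is a segment of the long exact sequence of a pair.

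For a group acting on itself by conjugation, we also give a short self-contained proof that the shuffle homomorphism realizes the multiplication map, and we show that the cokernel above is nonzero for the alternating group on four letters.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Galindo, Guti\'errez and Uribe \cite{GGU} that compares monoidal structures on twisted equivariant bundles with ring structures on twisted equivariant K-theory. Both are described by the total complex $A$ of a truncated double bar complex for the action of $G$ on $K$. The former are classified by $H^3(A)$, the latter by a group $MS_G(K)$, and forgetting the associator defines a homomorphism $\phi\colon H^3(A)\to MS_G(K)$. Theorem 5.8 of \cite{GGU} expresses the kernel and the cokernel of $\phi$ in terms of the complex $I$ of $G$-invariant cochains of $K$.

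The proof in \cite{GGU} uses two truncations of the double complex, compares their long exact sequences, and identifies one of the resulting kernels by a spectral sequence. We divide by $I$ instead of truncating. An associator is determined up to an invariant cochain, and its failure to satisfy the pentagon identity is always an invariant cochain. These two facts say that
\[
MS_G(K)=H^3(A/I),
\]
and the theorem is then the exactness of
\[
H^3(I)\to H^3(A)\xrightarrow{\ \phi\ }MS_G(K)\to H^4(I)\to H^4(A).
\]
The only tool is the long exact sequence of a pair of complexes.

The objects in this sequence have earlier sources. Up to conventions, $A$ computes the cohomology of groups with operators of Cegarra, Garc\'ia-Calcines and Ortega \cite{CGO}. The cochain equations that make twisted K-theory a ring are those of the multiplicators of Tu and Xu \cite{TX}. Invariant group (co)chains were studied by Knudson \cite{Knudson}, and compared with the semi-direct product in \cite{AJMM}. What we add is the identification of $MS_G(K)$ with $H^3(A/I)$, which we have not found in the literature.

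A second result of \cite[Theorems 2.2 and 2.3]{GGU} concerns the conjugation action: a shuffle homomorphism induces the same map in (co)homology as the multiplication $K\rtimes K\to K$, and its dual produces the cocycle of the Twisted Drinfeld Double \cite{DPR}. There the chain map property is referred to Eilenberg and Mac Lane \cite{EM}. That property also underlies an identity of Hochschild and Serre \cite{HS}, which Ospel \cite{Ospel} related to the Twisted Drinfeld Double; see also the total transgression of \cite{TX}. We prove the result from the definitions. In homogeneous coordinates equivariance is one cancellation, and the chain map property is a one-line induction. The induction adapts the classical construction of chain maps from a contraction, for which see \cite{BM}, to unnormalized chains.

The sections run as follows. Section \ref{s:prelim} fixes the complexes. Section \ref{s:shuffle} treats the shuffle homomorphism. Section \ref{s:cat} explains what the cochains classify; this is the unwinding of definitions done in \cite{GGU}, and we claim nothing new in it. Section \ref{s:main} proves the main theorem, and depends only on \S\ref{ss:double}. Section \ref{s:ex} contains two examples, the second of which corrects an assertion in \cite[\S6.2]{GGU}. No result of \cite{GGU} is used in the proofs.

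\section{Preliminaries}\label{s:prelim}

\subsection{The double complex}\label{ss:double}
Let a discrete group $G$ act by automorphisms on a discrete monoid $K$. Neither is assumed finite. Let $M$ be an abelian group with trivial action, written additively. For K-theory one takes $M=\Tt=\mathbb R/\Z$.

Denote by $C^{p,q}$ the group of maps $G^p\times K^q\to M$ that vanish whenever an argument is $1$. Writing $\mathbf g=g_1|\dots|g_p$ and $\mathbf k=k_1|\dots|k_q$, put
\begin{align*}
(\delta_GF)[g_1|\dots|g_{p+1}\|\mathbf k]={}&F[g_2|\dots|g_{p+1}\|\mathbf k]+\sum_{i=1}^p(-1)^iF[\dots|g_ig_{i+1}|\dots\|\mathbf k]\\
&+(-1)^{p+1}F[\mathbf g\|g_{p+1}(k_1)|\dots|g_{p+1}(k_q)],\\
(\delta_KF)[\mathbf g\|k_1|\dots|k_{q+1}]={}&F[\mathbf g\|k_2|\dots|k_{q+1}]+\sum_{j=1}^q(-1)^jF[\mathbf g\|\dots|k_jk_{j+1}|\dots]\\
&+(-1)^{q+1}F[\mathbf g\|\mathbf k].
\end{align*}
These differentials commute. Let $A^{*,*}$ consist of the rows $q\ge1$, and let $A=\Tot(A^{*,*})$, with differential $D=\delta_G+(-1)^p\delta_K$. For $\chi\in C^{1,1}$, $\kappa\in C^{0,2}$ and $\alpha\in C^{2,1}$, $\beta\in C^{1,2}$, $\theta\in C^{0,3}$ we have
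\begin{align}
D(\chi\oplus\kappa)&=\delta_G\chi\oplus(\delta_G\kappa-\delta_K\chi)\oplus\delta_K\kappa,\label{D2}\\
D(\alpha\oplus\beta\oplus\theta)&=\delta_G\alpha\oplus(\delta_K\alpha+\delta_G\beta)\oplus(\delta_G\theta-\delta_K\beta)\oplus\delta_K\theta.\label{D3}
\end{align}
The invariant cochains
\[
I^q=\ker\bigl(\delta_G\colon C^{0,q}\to C^{1,q}\bigr)=C^q(K,M)^G,\qquad q\ge1,
\]
form a subcomplex $\iota\colon I\hookrightarrow A$, on which $D=\delta_K$.

\subsection{Bar resolutions}\label{ss:bar}
For a group $H$, let $E_n(H)$ be the free abelian group on the tuples $(x_0,\dots,x_n)\in H^{n+1}$. The differential is $\partial=\sum(-1)^id_i$, where $d_i$ deletes $x_i$, and $h\in H$ acts by $x_i\mapsto x_ih^{-1}$. This is the standard free resolution of $\Z$. The coordinates used in \cite{GGU} are $h_i=x_{i-1}x_i^{-1}$ and $h_{n+1}=x_n$, and the tuple with $x_n=1$ is written $[h_1|\dots|h_n]$.

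Suppose that $K$ is a group, and give $K\rtimes G$ the product $(a,g)(b,h)=(a\,g(b),gh)$. Let $(k,g)$ act on a generator $x\otimes y$ of $P=E(G)\otimes E(K)$ by
\begin{equation}\label{action}
x_i\mapsto x_ig^{-1},\qquad y_j\mapsto g(y_j)k^{-1}.
\end{equation}
The action is simply transitive on pairs $(x_p,y_q)$. Hence $P$ is a free $\Z[K\rtimes G]$-resolution of $\Z$, with basis the elements $[\mathbf g\|\mathbf k]=[\mathbf g]\otimes[\mathbf k]$. In this basis $\Hom_{K\rtimes G}(P,M)$ is the unnormalized version of $\Tot(C^{*,*})$. Normalizing does not change cohomology, and $\delta_K$ vanishes on the row $q=0$, so
\begin{equation}\label{split}
H^n(K\rtimes G,M)\cong H^n(\Tot(C^{*,*}))= H^n(A)\oplus H^n(G,M).
\end{equation}

\section{The case of the conjugation action}\label{s:shuffle}

In this section $G=K$ is a group acting on itself by conjugation, and $\mu\colon K\rtimes K\to K$ is the homomorphism $(k,g)\mapsto kg$.

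\subsection{The shuffle homomorphism}
A $(p,q)$-shuffle $\lambda$ is a lattice path $(i_0,j_0),\dots,(i_{p+q},j_{p+q})$ from $(0,0)$ to $(p,q)$ whose steps go one unit right or up. Let $|\lambda|$ count the pairs formed by an upward step and a later rightward step.

\begin{definition}
The shuffle homomorphism $\tau\colon P\to E(K)$ is given by
\[
\tau\bigl((x_0,\dots,x_p)\otimes(y_0,\dots,y_q)\bigr)=\sum_\lambda(-1)^{|\lambda|}\,(x_{i_0}y_{j_0},\dots,x_{i_{p+q}}y_{j_{p+q}}).
\]
\end{definition}

In bar coordinates a step from $(i-1,j)$ to $(i,j)$ contributes the entry $g_i$, a step from $(i,j-1)$ to $(i,j)$ contributes $x_ik_jx_i^{-1}$, and the final entry is $x_py_q$. So this is the map of \cite[Definition 2.1]{GGU}.

\begin{theorem}\label{thm:shuffle}
The map $\tau$ is an augmentation-preserving chain map, and $\tau(\gamma c)=\mu(\gamma)\tau(c)$ for $\gamma\in K\rtimes K$ and $c\in P$. It induces $\mu_*$ in homology. Its dual $\tau^\vee$ preserves normalized cochains and induces $\mu^*\colon H^*(K,M)\to H^*(K\rtimes K,M)$.
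\end{theorem}

\begin{proof}
By \eqref{action}, $(k,g)$ changes $x_iy_j$ into $x_ig^{-1}\cdot gy_jg^{-1}k^{-1}=x_iy_j(kg)^{-1}$. This proves equivariance. In degree $0$ we have $\tau(x_0\otimes y_0)=(x_0y_0)$, so augmentations are preserved.

Write the differential of $P$ as $\partial=a+b$, where
\[
a=d_0\otimes1+(-1)^p1\otimes d_0
\]
and $d_0$ is taken to be zero on $E_0$. On each tensor factor, $\partial-d_0$ keeps the first entry and applies minus the augmented boundary to the other entries. Hence $b^2=0$, and $\partial a+ab=\partial^2-b^2=0$.

Let $c=x\otimes y$ have positive degree, put $v=x_0y_0$, and let $v*z$ denote the chain $z$ with $v$ prefixed to each tuple. Sorting the paths by their first step gives
\[
\tau c=v*\tau(ac).
\]
The identity $\partial\tau c=\tau\partial c$ is clear in degree $1$, where there is a single path. In higher degree, the displayed formula also applies to each term of $bc$, with the same $v$. Using $\partial(v*z)=z-v*\partial z$ and induction on the degree, we get
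\[
\partial\tau c=\tau(ac)-v*\tau(\partial ac)=\tau(ac)+v*\tau(abc)=\tau(ac)+\tau(bc)=\tau\partial c .
\]

By definition, $\mu_*$ and $\mu^*$ are induced by any augmentation-preserving chain map of free resolutions that is equivariant along $\mu$ \cite[II.6, III.8]{Brown}. Finally, if some $g_i$ or $k_j$ is $1$, then every path has a step contributing the entry $1$. So $\tau^\vee$ preserves normalized cochains.
\end{proof}

If a group $G$ acts on $K$ by conjugation through a homomorphism $\sigma\colon G\to K$, the same proof with $\sigma(x_i)y_j$ in place of $x_iy_j$ realizes the map $(k,g)\mapsto k\sigma(g)$.

\subsection{The Twisted Drinfeld Double}
Let $w$ be a normalized $3$-cocycle of $K$. Listing the paths with three steps, we find that $\tau^\vee w$ has the components
\begin{align*}
\alpha_w[g|h\|x]&=w[g|h|x]-w[g|hxh^{-1}|h]+w[ghx(gh)^{-1}|g|h],\\
\beta_w[g\|x|y]&=w[g|x|y]-w[gxg^{-1}|g|y]+w[gxg^{-1}|gyg^{-1}|g],
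\end{align*}
together with $w$ in each of $C^{0,3}$ and $C^{3,0}$. Up to passing to the opposite group, $\alpha_w$, $\beta_w$ and $w$ are the structure constants of $D^w(K)$ in \cite[\S3.2]{DPR}. Theorem \ref{thm:shuffle} therefore gives the following.

\begin{cor}
The cochain $\alpha_w\oplus\beta_w\oplus w$ is a cocycle of $A$, and under \eqref{split} we have $\mu^*[w]=[\alpha_w\oplus\beta_w\oplus w]\oplus[w]$.
\end{cor}

\section{Categorical meaning of the cochains}\label{s:cat}

In this section $M=\Tt$ and $e(t)=\exp(2\pi it)$.

\subsection{Pseudomonoids}
A $G$-set with twist is a $G$-set $X$ with a normalized $2$-cocycle $\alpha_X$ of $G$ valued in the maps $X\to\Tt$. A $1$-cell $(L,\beta)\colon X\to Y$ is a $G$-map and a normalized $1$-cochain with $\delta_G\beta=L^*\alpha_Y-\alpha_X$. A $2$-cell $(L,\beta)\Rightarrow(L,\beta')$ is a $0$-cochain $\theta$ with $\delta_G\theta=\beta'-\beta$. Compositions and cartesian products are formed by pulling back and adding cochains.

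A pseudomonoid with strict unit is an object $(K,\alpha)$ with a multiplication $(m,\beta)$, an associator $\theta$ satisfying the pentagon and triangle identities, and a unit whose cochain is zero and whose unit constraints are identities. Since $2$-cells do not change the underlying map, $(K,m,1)$ is a monoid on which $G$ acts by automorphisms.

\begin{proposition}
The pseudomonoids with strict unit over $(K,m,1)$ are the $3$-cocycles of $A$. Their equivalence classes over the identity of $K$ form $H^3(A)$, and their classes under all equivalences form $H^3(A)/\mathrm{Aut}_G(K)$.
\end{proposition}

\begin{proof}
The four components of \eqref{D3} vanish when, respectively, $(K,\alpha)$ is an object, $(m,\beta)$ is a $1$-cell, $\theta$ is a $2$-cell between the two triple products, and the pentagon commutes. The unit conditions and the triangle say that $\alpha$ and $\beta$ are normalized and that $\theta[x|1|y]=0$. The pentagon at $(1,1,x,y)$ and $(x,y,1,1)$ then normalizes $\theta$.

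A strictly unital morphism between cocycles $\omega$ and $\omega'$ consists of a $1$-cell $(F,\chi)$, with $F$ a map of monoids, and a $2$-cell $\kappa$ comparing the products and compatible with the associators. The cochains $\chi$ and $\kappa$ are normalized. By \eqref{D2}, the $1$-cell, $2$-cell and compatibility conditions are the three components of $D(\chi\oplus(-\kappa))=F^*\omega'-\omega$.
\end{proof}

\subsection{Equivariant bundles}\label{ss:bundles}
An $\alpha$-twisted bundle is a finite dimensional space $U=\bigoplus_{x\in K}U_x$ with linear maps $g\colon U_x\to U_{g(x)}$ such that $1u=u$ and $g(hu)=e(\alpha[g|h\|x])\,(gh)u$. The Grothendieck group of these bundles is the twisted K-theory $\mathbb{KU}_G(K;\alpha)$. Put $U_x\otimes U'_y$ in degree $xy$, and set
\[
g(u\otimes u')=e(\beta[g\|x|y])\,gu\otimes gu'.
\]
This is again $\alpha$-twisted if $\delta_K\alpha+\delta_G\beta=0$. Rebracketing with the scalar $e(-\theta[x|y|z])$ is a map of bundles if $\delta_G\theta=\delta_K\beta$. Thus the vanishing of the first three components of \eqref{D3} makes $\mathbb{KU}_G(K;\alpha)$ an associative ring, and the vanishing of the fourth makes the category of bundles monoidal.

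Changing $\alpha\oplus\beta$ by the first two components of \eqref{D2} gives an isomorphic ring: one rescales the actions by $e(\chi)$ and compares the products by $e(\kappa)$.

\section{Multiplicative structures and monoidal structures}\label{s:main}

We return to the generality of \S\ref{ss:double}.

\begin{definition}\label{def:MS}
A \emph{multiplicative structure} is an element $\alpha\oplus\beta\in C^{2,1}\oplus C^{1,2}$ for which there exists $\theta\in C^{0,3}$ with
\begin{equation}\label{three}
\delta_G\alpha=0,\qquad \delta_K\alpha+\delta_G\beta=0,\qquad \delta_G\theta=\delta_K\beta .
\end{equation}
The group $MS_G(K)$ consists of the multiplicative structures modulo those of the form $\delta_G\chi\oplus(\delta_G\kappa-\delta_K\chi)$. The map $\phi\colon H^3(A)\to MS_G(K)$ sends $[\alpha\oplus\beta\oplus\theta]$ to $[\alpha\oplus\beta]$.
\end{definition}

This is \cite[Definition 5.6]{GGU} written out: $MS_G(K)$ is the subgroup of $H^3(\Tot(A^{*,*}/A^{*,*>2}))$ on which $[\delta_K\beta]$ vanishes. As there, structures are identified by cochains, and not by abstract isomorphism of rings.

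\begin{lemma}\label{lem:key}
Forgetting $\theta$ is an isomorphism $H^3(A/I)\cong MS_G(K)$.
\end{lemma}

\begin{proof}
By \eqref{D3}, the cochain $\alpha\oplus\beta\oplus(\theta+I^3)$ is a cocycle of $A/I$ if and only if \eqref{three} holds and $\delta_K\theta\in I^4$. The last condition follows from \eqref{three}, because
\[
\delta_G\delta_K\theta=\delta_K\delta_G\theta=\delta_K\delta_K\beta=0 .
\]
Moreover $I^3=\ker\delta_G$, so the equation $\delta_G\theta=\delta_K\beta$ determines the coset $\theta+I^3$. Hence forgetting $\theta$ is a bijection from the $3$-cocycles of $A/I$ to the multiplicative structures. By \eqref{D2}, it takes the coboundaries onto the elements $\delta_G\chi\oplus(\delta_G\kappa-\delta_K\chi)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an exact sequence
\[
H^3(I)\xrightarrow{\ \iota\ }H^3(A)\xrightarrow{\ \phi\ }MS_G(K)\xrightarrow{\ \nu\ }H^4(I)\xrightarrow{\ \iota\ }H^4(A),
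\]
where $\nu[\alpha\oplus\beta]=[\delta_K\theta]$ for any $\theta$ satisfying \eqref{three}. In particular,
\begin{align*}
\ker\phi&=\iota\bigl(H^3(C^*(K,M)^G)\bigr),\\
\operatorname{coker}\phi&\cong\ker\bigl(H^4(C^*(K,M)^G)\to H^4(A)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Take the long exact sequence of $0\to I\to A\to A/I\to0$ and apply Lemma \ref{lem:key}. The map $H^3(A)\to H^3(A/I)$ becomes $\phi$, and \eqref{D3} gives the formula for the connecting map $\nu$.
\end{proof}

For $M=\Tt$, the last two formulas are \cite[Theorem 5.8]{GGU}. The theorem also names the obstruction: a multiplicative structure comes from a pseudomonoid exactly when its pentagon defect $\delta_K\theta$ is the coboundary of an invariant cochain.

\begin{rem}
The preceding terms of the same sequence give the statement of \cite{GGU} about automorphisms. Since $\delta_G$ is injective on $C^{0,1}/I^1$, we have $H^1(A/I)=0$. The proof of Lemma \ref{lem:key}, with $\chi\oplus\kappa$ in place of $\alpha\oplus\beta\oplus\theta$, identifies $H^2(A/I)$ with the group $H^1_G(K;M)_{\rm mult}$ of classes $[\chi]\in H^1(G,C^1(K,M))$ such that $[\delta_K\chi]=0$. So the sequence of Theorem \ref{thm:main} is preceded by
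\[
0\to H^2(I)\to H^2(A)\to H^1_G(K;M)_{\rm mult}\to H^3(I).
\]
\end{rem}

\section{Examples}\label{s:ex}

\subsection{Trivial action}
Here $I$ is the whole column $p=0$. It is a direct summand of $A$, complementary to the total complex $B$ of the terms with $p,q\geq1$. Hence $MS_G(K)\cong H^3(B)$, and $\phi$ is a split surjection with kernel $H^3(K,M)$.

\subsection{The alternating group on four letters}
In \cite[\S6.2]{GGU} the map $\phi$ is said to be onto for every group acting on itself by conjugation. The following example shows that this can fail. It does not affect the theorems proved above.

\begin{proposition}
Let $G=K=\Alt_4$ act on itself by conjugation, and let $M=\Tt$. Then $\phi$ is not surjective.
\end{proposition}

\begin{proof}
The integral homology of $\Alt_4$ in degrees $1,2,3$ is $\Z/3,\Z/2,\Z/6$. The map $(k,g)\mapsto(kg,g)$ identifies $K\rtimes G$ with $\Alt_4\times\Alt_4$, so the K\"unneth formula gives $H_3(K\rtimes G)\cong(\Z/6)^2\oplus\Z/3$. By duality and \eqref{split}, $H^3(A)$ has order $18$. It is therefore enough to find a subgroup of order $4$ in $MS_G(K)$.

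The finite groups $R^q=H^1(G,C^q(K,\Tt))$ form a complex under $\delta_K$. By Definition \ref{def:MS}, $0\oplus\beta$ is a multiplicative structure exactly when $\beta$ represents a cocycle of $R^2$. It is trivial exactly when $\beta=\delta_G\kappa-\delta_K\chi$ with $\delta_G\chi=0$. Thus $H^2(R)$ embeds in $MS_G(K)$.

Let $V\subset\Alt_4$ be the Klein four-group, and put $W=\Hom(V,\Tt)$. Restriction $C^q(K,\Tt)\to C^q(V,\Tt)$ commutes with $\delta_K$ and is a split surjection of $G$-modules. Its kernel consists of the functions on those tuples of nontrivial elements which contain a $3$-cycle. Such tuples have stabilizers of order $1$ or $3$, so by Shapiro's lemma the kernel contributes only $3$-torsion to $R^q$. The subgroup $V$ is a normal Sylow $2$-subgroup and acts trivially on $C^q(V,\Tt)$. Hence the $2$-primary part of $R^q$ is \cite[III.10.3]{Brown}
\[
H^1(V,C^q(V,\Tt))^{G/V}=C^q(V,W)^{G/V}.
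\]
Since $G/V$ has order $3$, taking invariants is exact on $2$-groups, and the $2$-primary part of $H^2(R)$ is
\[
H^2(V,W)^{G/V}=(S^2W\otimes W)^{G/V}.
\]
The $\mathbb F_2[G/V]$-module $W$ is irreducible and self-dual, with endomorphism field $\mathbb F_4$. The squares form a copy of $W$ in $S^2W$, so $S^2W\cong W\oplus\mathbb F_2$. The invariants above therefore have order $4$.
\end{proof}

\end{document}
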